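\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cc}{\mathcal C}
\newcommand{\bits}{\{0,1\}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\Avg}{\mathsf{AvgBPP}}

\title{Non-trivial zero knowledge in any number of rounds:\\
hardness of learning and a worst-case to average-case reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

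\begin{document}
\maketitle

\begin{abstract}
A zero-knowledge argument is non-trivial when its completeness, soundness and
zero-knowledge errors add up to at most $1-1/\mathrm{poly}(n)$. Hardness
consequences valid in this whole range of errors were known only for a constant
number of rounds. We allow any polynomial number of rounds, and private coins. We
prove that if a language outside $\BPP$ has a non-trivial honest-verifier
computational zero-knowledge argument, then polynomial-size circuits cannot be
agnostically learned under the uniform distribution, and $\NP$ is hard on average
for errorless algorithms. Hence non-trivial zero knowledge for $\NP$ excludes the
errorless form of Heuristica. The same holds for arguments that leak $O(\log n)$
bits of knowledge. The proof learns a prover without the witness, backward from the
last round, and stores each round's decision rule in a circuit whose size does not
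depend on the later rules. Whether such arguments imply one-way functions remains
open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A zero-knowledge protocol with small errors turns worst-case hardness into
average-case hardness. We study protocols whose errors are as large as they can
meaningfully be, and whose number of rounds is an arbitrary polynomial.

Let $L\in\NP$, and let $(P,V)$ be a pair of interactive probabilistic
polynomial-time (PPT) algorithms. Both receive $x\in\bits^n$, and the prover $P$
also receives a witness $w$. By padding messages and cutting those of the prover
into single bits, separated by dummy messages, we may put the protocol in the
following form. The verifier draws private coins $v$ uniformly. In round
$j=1,\dots,m$ it sends
\begin{equation}\label{eq:dyn}
u_j=V_j(v,a_1,\dots,a_{j-1}),
\end{equation}
and the prover, who sees the history $z_j=(u_1,a_1,\dots,a_{j-1},u_j)$, answers
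with a bit $a_j$. The transcript is $\tau=(z_m,a_m)$, and the verdict is a bit
$\acc=\acc(v,a_1,\dots,a_m)$. For fixed $x$, these maps form a \emph{verifier
circuit}, again denoted by $V$.

A \emph{strategy} is a family $\rho=(\rho_j)_{j\le m}$, where $\rho_j(z_j)\in[0,1]$
is the probability of answering $1$. We write $\rho_j(1|z)=\rho_j(z)$ and
$\rho_j(0|z)=1-\rho_j(z)$. The law of $(v,\tau)$ under $\rho$ is $\P^\rho$, and
\[
\val(\rho):=\P^\rho[\acc=1].
\]

Let $\varepsilon_c,\varepsilon_s,\varepsilon_z$ be the completeness, soundness and
zero-knowledge errors, defined in Section~\ref{sec:zk}. The protocol is
\emph{non-trivial} if, for some polynomial $p$ and all large $n$,
\begin{equation}\label{eq:nontrivial}
\varepsilon_c(n)+\varepsilon_s(n)+\varepsilon_z(n)\le 1-\frac1{p(n)} .
\end{equation}
A sum equal to $1$ is achievable for every language in $\NP$: the verifier decides
at random whether to reject, to accept, or to ask for the witness \cite{CHKT}.

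For negligible errors, the consequences of zero knowledge are well understood.
Ostrovsky \cite{Ost} and Ostrovsky and Wigderson \cite{OW} showed that a protocol
for a language outside $\BPP$ yields auxiliary-input one-way functions. These make
circuits hard to learn, as observed by Applebaum, Barak and Xiao \cite{ABX}, and
they make $\NP$ hard on average for errorless algorithms. Hirahara and Nanashima
\cite{HN24} obtained ordinary one-way functions from zero knowledge for $\NP$ and the
worst-case hardness of $\NP$. They also treated logarithmic knowledge complexity.

The common method is to build an efficient prover that convinces $V$ on every
$x\in L$ without a witness. By soundness, running this prover decides $L$. Under
\eqref{eq:nontrivial} alone, there are two obstacles.
\begin{itemize}
\item[1.] \emph{Accumulation of errors.} The usual prover draws its next message from
the conditional law of the simulator. Its analysis pays $\varepsilon_z$ once per
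message, whereas \eqref{eq:nontrivial} allows it to be paid only once.
\item[2.] \emph{Nested simulation.} A better prover estimates the value of each
candidate message by simulating its own future play. Its running time is then
multiplied by a polynomial in every round.
\end{itemize}

Large errors have been the subject of several recent papers. Chakraborty, Hulett and
Khurana \cite{CHK} derived one-way functions from non-interactive protocols for
$\NP$ in part of the range \eqref{eq:nontrivial}. Chatterjee, Li and Vasudevan
\cite{CLV} covered the whole range in the non-interactive case. For public-coin
protocols with $t$ messages, they need
$\varepsilon_c+\varepsilon_s+(t-1)\varepsilon_z<1$. They list private coins, and
better error parameters for a super-constant number of rounds, as open problems.
Chakraborty, Hulett, Khurana and Tomer \cite{CHKT} covered the whole range for a
constant number of rounds. They obtain one-way functions for public coins, and
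auxiliary-input one-way functions for private coins. Their prover runs in time
$n^{O(t)}$ because of the second obstacle. To our knowledge, no average-case hardness
of any kind was known to follow from \eqref{eq:nontrivial} and $L\notin\BPP$ when the
number of rounds is a general polynomial.

We prove that hardness of learning and average-case hardness both hold in the whole
range \eqref{eq:nontrivial}, with no restriction on rounds or coins
(Corollary~\ref{cor:main}):
\begin{quote}
\emph{If a language outside $\BPP$ has a non-trivial honest-verifier computational
zero-knowledge argument, then polynomial-size circuits are not weakly agnostically
learnable under the uniform distribution, and $(\NP,U)\not\subseteq\Avg$.}
\end{quote}
The simulator only has to dominate the real transcript up to a polynomial factor, so
logarithmic knowledge complexity with large errors is also covered. Our conclusion is
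weaker than the existence of one-way functions. We therefore resolve the round and
coin restrictions of \cite{CLV,CHKT} for learning and for average-case complexity,
but not for one-way functions.

The main tool is Theorem~\ref{th:search}. Given a weak agnostic learner and a
training strategy, it finds in polynomial time a prover that competes with every
small circuit strategy, on the event that the likelihood ratio of the latter to the
training strategy stays bounded. The rules are fitted from the last round to the
first, on histories drawn from a fixed distribution and labelled by running the later
rules. This scheme is policy search by dynamic programming \cite{BKNS}, also studied
in stochastic control as performance iteration \cite{HPBL}. It removes the second
obstacle, because the output of a learner has a size that does not depend on how the
labels were computed. Each rule is fitted by a boosting loop of the kind used for
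multicalibration and omniprediction \cite{HKRR,GKRSW}, which lets us reweight the
training distribution by any small circuit. Theorem~\ref{th:zk} then removes the
first obstacle. As in \cite{CHKT}, zero knowledge is applied once, to an event that
depends on the whole transcript. Here the event is that a likelihood-ratio martingale
becomes large.

Section~\ref{sec:prelim} gathers the facts we need on learning and inversion. The
algorithm is given in Section~\ref{sec:algo}, and Section~\ref{sec:analysis} contains
its analysis and the consequences for zero knowledge. Auxiliary results are proved in
the appendices.

\section{Preliminaries on learning and inversion}\label{sec:prelim}

Circuits have fan-in two. We write $|C|$ for the description length of a circuit $C$,
which bounds its numbers of inputs, outputs and gates. A \emph{circuit strategy} is a
strategy $\rho$ whose values $\rho_j(z)$ are dyadic rationals, output in binary by
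circuits of total description length $|\rho|$. It is \emph{positive} if all its values
lie in $(0,1)$. Distances between distributions are in total variation.

\subsection{Weak agnostic learning}

Let $\Cc_N$ be the set of functions $\bits^N\to\bits$ computed by circuits with at
most $N$ gates. A \emph{source} is a law of a pair $(r,b)\in\bits^N\times\{-1,1\}$ in
which $r$ is uniform. The conditional law of $b$ is arbitrary. We put
$\cor(h)=\E[h(r)b]$. Our algorithms work under the following hypothesis.

\medskip\noindent\textbf{(HL)} There are a polynomial $q$ and a PPT algorithm $W$
which, given $1^N$ and independent samples from a source, outputs a circuit
$h:\bits^N\to\{-1,0,1\}$ with the following property for all large $N$. If
$|\cor(c)|\ge1/N$ for some $c\in\Cc_N$, then $\cor(h)\ge1/q(N)$ with probability at
least $1/q(N)$.
\medskip

Any polynomial-time improper agnostic learner for circuits under the uniform
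distribution gives (HL). Indeed, if $|\cor(c)|\ge 1/N$, then one of the four functions
$\pm1$, $\pm(2c-1)$ has correlation at least $1/N$.

Let $\eta=\eta(N)$ be the largest power of two that is at most $1/q(N)$. We use $W$
through the following procedure.

\medskip\noindent\textbf{Audit.} Run $W$ independently $N/\eta$ times on the source.
Estimate the correlation of each output from $32N/\eta^2$ fresh samples. Return an
output whose estimate is at least $3\eta/4$, or ``none'' if there is no such output.

\begin{lemma}\label{lem:audit}
Under (HL), for large $N$, both of the following hold with probability at least
$1-2^{-N}$. If Audit returns $h$, then $\cor(h)\ge\eta/2$. If it returns ``none'',
then $|\cor(c)|<1/N$ for every $c\in\Cc_N$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality, each estimate is within $\eta/4$ of its mean, except with
probability $2e^{-N}$. If some $c\in\Cc_N$ has $|\cor(c)|\ge1/N$, then some output has
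correlation at least $\eta$, except with probability $(1-\eta)^{N/\eta}\le e^{-N}$.
The claim follows from a union bound, as $N/\eta$ is polynomial in $N$.
\end{proof}

\subsection{Average-case easiness}

Following \cite{BT}, the inclusion $(\NP,U)\subseteq\Avg$ means that every
$L'\in\NP$ has a randomized algorithm $A(y,1^k)$, running in polynomial time and with
outputs in $\{0,1,\bot\}$, such that
\begin{itemize}
\item for every $y$, $\P[A(y,1^k)\notin\{\one_{L'}(y),\bot\}]\le1/4$;
\item at every length, at most a fraction $1/k$ of the strings $y$ satisfy
$\P[A(y,1^k)=\bot]\ge1/4$.
\end{itemize}
The errorless form of Impagliazzo's Heuristica \cite{Imp} is the situation in which
this inclusion holds and $\NP\not\subseteq\BPP$.

\begin{proposition}\label{prop:avg}
If $(\NP,U)\subseteq\Avg$, then (HL) holds.
\end{proposition}

This is essentially known. Agnostic learning in Heuristica is due to Hirahara and
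Nanashima \cite{HN21}, and the passage from refutation to learning is due to Vadhan
\cite{Vad} and to Kothari and Livni \cite{KL}. Appendix~\ref{app:avg} has a short proof
of the form we need.

\subsection{Sampling preimages}

\begin{proposition}\label{prop:inv}
Under (HL), there is a PPT algorithm $\Inv$ such that, for every circuit $C$, every
$k\ge1$ and a uniform input $r$, the laws of
\[
\big(r,\,C(r)\big)\qquad\text{and}\qquad\big(\Inv(C,C(r),1^k),\,C(r)\big)
\]
are at distance at most $1/k$.
\end{proposition}

This follows from \cite{HILL,GGM,IL}, as in \cite{ABX}; see Appendix~\ref{app:inv}. It
allows us to tabulate the conditional probabilities of any sampler of transcripts by
a circuit.

\begin{lemma}\label{lem:next}
Under (HL), there is a PPT algorithm $\mathrm{Next}$ with the following property. Let
$C$ be a circuit that samples strings in the format of a transcript, and let
$\alpha^*_j(z)=\P_{\tau\sim C}[a_j=1\mid z_j=z]$. Then $\mathrm{Next}(C,1^k)$ outputs a
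positive circuit strategy $\alpha$ whose error
\[
e_C(\alpha):=\E_{\tau\sim C}\sum_{j=1}^m|\alpha_j(z_j)-\alpha^*_j(z_j)|
\]
has expectation at most $1/k$ over the coins of $\mathrm{Next}$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:next}. \end{proof}

\section{Description of the algorithm}\label{sec:algo}

We assume (HL) throughout this section.

\subsection{Fitting a score}

The procedure Fit has access to independent examples
$(r,Y)\in\bits^N\times\{-1,0,1\}$ with $r$ uniform. It builds a score
$F:\bits^N\to[-1,1]$. For the current score, put $\chi_1=\one\{F>0\}$ and
$\chi_0=1-\chi_1$.

\medskip\noindent\textbf{Fit.} Start from $F=0$, and repeat the following at most
$\eta^{-2}+1$ times.
\begin{itemize}
\item[(i)] For $e=0,1$, run Audit on the source $(r,b_e)$, where $b_e$ is a random
sign with mean $\frac12\chi_e(r)(Y-F(r))$ given $(r,Y)$.
\item[(ii)] If both calls return ``none'', stop. Otherwise take one $e$ whose call
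returned a circuit $h$, and replace $F$ by $F+\eta h\chi_e$, clipped to $[-1,1]$.
\end{itemize}
Return the last score.
\medskip

All values of $F$ are multiples of $\eta$, so the signs $b_e$ can be sampled exactly.
The score is stored as the list of its updates, and is evaluated by replaying that
list.

\subsection{Backward learning of the prover}\label{sec:back}

The input consists of a verifier circuit $V$, a positive circuit strategy $\sigma$,
which we call the training strategy, and positive integers $s,K,k$ written in unary.
Put
\begin{equation}\label{eq:param}
\delta=\frac1{12\,mKk},\qquad N=(|V|+|\sigma|+s+K+k)^d .
\end{equation}
The constant $d$ is chosen so that $N\ge2/\delta$ and Lemmas~\ref{lem:fit}
and~\ref{lem:tests} below apply.

A run of $\sigma$ against $V$ uses at most $|V|+|\sigma|$ random bits. We read them
from the beginning of a string $\omega\in\bits^N$, and write $v(\omega)$ and
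$z_j(\omega)$ for the resulting coins and histories. Let $I_j(z)\in\bits^N$ be the
output of $\Inv$ on the circuit $\omega\mapsto z_j(\omega)$ and the value $z$, with
accuracy $\delta$. Each call of $I_j$ uses fresh coins.

\medskip\noindent\rule{\linewidth}{.5pt}

\noindent\textbf{Backward algorithm.} For $j=m,m-1,\dots,1$:
\begin{itemize}
\item[1.] \emph{Examples.} Draw $r$ uniformly in $\bits^N$ and put
$\omega=I_j(z_j(r))$. For $a=0,1$, run the verifier with coins $v(\omega)$ from the
history $z_j(\omega)$, answer $a$ in round $j$, and use $\pi_{j+1},\dots,\pi_m$
afterwards. Let $A^a$ be the verdict. The example is $(r,Y)$ with $Y=A^1-A^0$.
\item[2.] \emph{Score.} Let $F_j$ be the output of Fit on such examples.
\item[3.] \emph{Rule.} On a history $z$, the rule of round $j$ answers
$\one\{F_j(I_j(z))>0\}$. Let $\pi_j(z)$ be the probability that this answer is $1$.
\end{itemize}
Output the prover $\pi=(\pi_1,\dots,\pi_m)$.

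\noindent\rule{\linewidth}{.5pt}

\begin{remark}
The learned prover sees only the history. Verifier coins are used during training,
where the algorithm generates them itself. This is why private coins need no separate
treatment.
\end{remark}

\subsection{Choice of the training strategy}

Given a simulator $\Sim$, we obtain $\sigma$ by applying Next to the circuit that
samples $\Sim(x)$. This is an explicit version of the simulation-based prover of
\cite{For,AH,Ost}. We do not need $\sigma$ to convince the verifier with good
probability. We only need it to visit the histories of the honest prover, outside an
event of probability about $\varepsilon_z$, with at least an inverse-polynomial
fraction of their true probability. When the prover sends few bits, we simply take
$\sigma\equiv1/2$.

\section{Performance analysis}\label{sec:analysis}

\subsection{Guarantee for the Backward algorithm}

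For a strategy $\rho$ and a positive strategy $\sigma$, define along a transcript
\[
\Lambda_j=\prod_{i=1}^j\frac{\rho_i(a_i|z_i)}{\sigma_i(a_i|z_i)},\qquad
G_j=\one\Big\{\max_{0\le i\le j}\Lambda_i\le K\Big\},\qquad j=0,\dots,m .
\]
Thus $\Lambda_0=G_0=1$, and $\Lambda_{j-1},G_{j-1}$ are functions of $z_j$. The
\emph{covered value} of $\rho$ is
\[
\val_K(\rho|\sigma):=\P^\rho[\acc=1,\ G_m=1].
\]

\begin{theorem}\label{th:search}
Assume (HL). The Backward algorithm, and the prover $\pi$ that it outputs, run in time
polynomial in $|V|+|\sigma|+s+K+k$. With probability at least $1-1/k$,
\[
\val(\pi)\ \ge\ \val_K(\rho|\sigma)-\frac1k
\qquad\text{for every circuit strategy $\rho$ with $|\rho|\le s$.}
\]
\end{theorem}

\noindent\textbf{Comment.} The algorithm is not given $\rho$. The description of $\rho$
may contain a witness, and only its length enters the running time.
\medskip

The proof uses two lemmas. The first says that no small circuit can single out a
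region where reversing the decision $\one\{F>0\}$ would be profitable.

\begin{lemma}\label{lem:fit}
Assume (HL) and let $N$ be large. Counting one step per example, Fit runs in time
polynomial in $N$, and $F$ can be evaluated in time polynomial in $N$. These
polynomials do not depend on the law of the examples. With probability at least
$1-1/N$, every $c\in\Cc_N$ satisfies
\begin{equation}\label{eq:fit}
\E\big[c(r)\one\{F(r)\le0\}\,Y\big]\le\frac2N,\qquad
-\E\big[c(r)\one\{F(r)>0\}\,Y\big]\le\frac2N .
\end{equation}
\end{lemma}
\begin{proof} See Appendix~\ref{app:fit}. \end{proof}

The second says that the weights we need are described by small circuits. For
$j\le m$ and $e\in\bits$, put
\[
g_{j,e}(z_j)=\frac1K\,\Lambda_{j-1}G_{j-1}\,\rho_j(e|z_j)\in[0,1].
\]

\begin{lemma}\label{lem:tests}
If the constant $d$ in \eqref{eq:param} is large enough, then for all $\rho$ with
$|\rho|\le s$, all $j,e$, and all $i\in\{1,\dots,1/\delta\}$, the function
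$\omega\mapsto\one\{g_{j,e}(z_j(\omega))\ge i\delta\}$ belongs to $\Cc_N$.
\end{lemma}
\begin{proof}
Compute $z_j(\omega)$ from the first $|V|+|\sigma|$ bits of $\omega$, and evaluate
$\rho$ and $\sigma$ on its prefixes. After clearing denominators, each of the conditions
$\Lambda_l\le K$ for $l<j$, and $\Lambda_{j-1}\rho_j(e|z_j)\ge Ki\delta$, compares two
products of $O(m)$ integers. These integers have $O(s+|\sigma|+\log(K/\delta))$ bits.
The number of gates is therefore bounded by a fixed polynomial in
$|V|+|\sigma|+s+K+k$, which does not involve $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:search}]
\emph{Step 1: running time.} One evaluation of the rule of round $j$ consists of one
call of $I_j$ and one evaluation of $F_j$. It calls no other rule. By
Lemma~\ref{lem:fit} its cost is bounded by a polynomial in $N$, the same for all $j$.
An example costs one call of $I_j$, two runs of the verifier and at most $2m$
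evaluations of rules. Each of the $m$ calls of Fit uses polynomially many examples, so
the total time is polynomial.

Given the later rules, the examples of round $j$ are independent and identically
distributed. By Lemma~\ref{lem:fit}, \eqref{eq:fit} holds in all rounds with
probability at least $1-m/N\ge1-1/k$. From now on we fix such scores $F_1,\dots,F_m$,
and a strategy $\rho$ with $|\rho|\le s$.

\medskip\noindent\emph{Step 2: no profitable deviation under the training law.} Let
$Q_j(v,z_j,a)$ be the probability of acceptance when the coins are $v$, the history is
$z_j$, the answer in round $j$ is $a$, and $\pi$ is used afterwards. Put
\[
\Delta_j=Q_j(v,z_j,1)-Q_j(v,z_j,0)\in[-1,1],
\]
and write $\Delta_j(\omega)$ for its value at $(v(\omega),z_j(\omega))$. The examples
of round $j$ satisfy $\E[Y\mid r,\omega]=\Delta_j(\omega)$.

Consider three laws for the pair $(r,\omega)$:
\begin{itemize}
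\item $\mu_{\rm train}$: $r$ is uniform and $\omega=I_j(z_j(r))$;
\item $\mu_{\rm play}$: $\omega$ is uniform and $r=I_j(z_j(\omega))$;
\item $\mu$: $r$ is uniform and $\omega$ is uniform subject to $z_j(\omega)=z_j(r)$.
\end{itemize}
Under both $\mu_{\rm train}$ and $\mu$, given $z=z_j(r)$, the string $r$ is a uniform
preimage of $z$ and is independent of $\omega$. By Proposition~\ref{prop:inv}, these
two laws are at distance at most $\delta$. Since $\mu$ is symmetric in $r$ and
$\omega$, the same is true of $\mu_{\rm play}$ and $\mu$.

Let $c$ be a Boolean function of the history such that
$\omega\mapsto c(z_j(\omega))$ lies in $\Cc_N$. A change of law by $\delta$ moves the
mean of a $[-1,1]$-valued function by at most $2\delta$. Hence
\begin{align*}
\E^\sigma\big[c(z_j)(1-\pi_j(z_j))\Delta_j\big]
&=\E_{\mu_{\rm play}}\big[c(z_j(\omega))\one\{F_j(r)\le0\}\Delta_j(\omega)\big]\\
&\le\E_{\mu}\big[c(z_j(r))\one\{F_j(r)\le0\}\Delta_j(\omega)\big]+2\delta\\
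&\le\E_{\mu_{\rm train}}\big[c(z_j(r))\one\{F_j(r)\le0\}\Delta_j(\omega)\big]+4\delta
\ \le\ 5\delta,
\end{align*}
by \eqref{eq:fit} and $2/N\le\delta$. In the same way,
$-\E^\sigma[c(z_j)\pi_j(z_j)\Delta_j]\le5\delta$.

The function $g_{j,e}$ is within $\delta$ of
$\delta\sum_{i=1}^{1/\delta}\one\{g_{j,e}\ge i\delta\}$. By Lemma~\ref{lem:tests}, this
is an average of functions $c$ of the above kind. Omitting the argument $z_j$, we get
\begin{equation}\label{eq:local}
\E^\sigma\big[g_{j,1}(1-\pi_j)\Delta_j\big]\le6\delta,\qquad
-\E^\sigma\big[g_{j,0}\,\pi_j\,\Delta_j\big]\le6\delta .
\end{equation}

\medskip\noindent\emph{Step 3: change of measure.} Under a strategy $\alpha$, the
probability of $(v,z_j)$ equals $\prod_{i<j}\alpha_i(a_i|z_i)$ times a factor that does
not depend on $\alpha$. That factor is the probability of $v$ if $z_j$ satisfies
\eqref{eq:dyn}, and zero otherwise. So the law of $(v,z_j)$ under $\P^\rho$ has density
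$\Lambda_{j-1}$ with respect to its law under $\P^\sigma$. Using
$\rho_j-\pi_j=\rho_j(1-\pi_j)-(1-\rho_j)\pi_j$ and \eqref{eq:local}, we obtain
\begin{equation}\label{eq:round}
\E^\rho\big[G_{j-1}(\rho_j-\pi_j)\Delta_j\big]
=K\,\E^\sigma\big[g_{j,1}(1-\pi_j)\Delta_j-g_{j,0}\,\pi_j\,\Delta_j\big]\le12K\delta .
\end{equation}

\medskip\noindent\emph{Step 4: telescoping.} We use a stopped form of the
performance-difference identity \cite{KaL}. Put
\[
U_j=\pi_jQ_j(v,z_j,1)+(1-\pi_j)Q_j(v,z_j,0)\quad(j\le m),\qquad U_{m+1}=\acc .
\]
The next verifier message is determined by $v$ and the prover's bits, so
$U_{j+1}=Q_j(v,z_j,a_j)$. As $U_{j+1}\ge0$ and $G_j\le G_{j-1}$,
\[
\E^\rho[G_jU_{j+1}]\le\E^\rho[G_{j-1}Q_j(v,z_j,a_j)]
=\E^\rho[G_{j-1}U_j]+\E^\rho\big[G_{j-1}(\rho_j-\pi_j)\Delta_j\big].
\]
We have $\E^\rho[G_mU_{m+1}]=\val_K(\rho|\sigma)$. The law of $(v,z_1)$ does not depend
on the strategy, so $\E^\rho[G_0U_1]=\val(\pi)$. Summing over $j$ and using
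\eqref{eq:round} gives
$\val_K(\rho|\sigma)\le\val(\pi)+12mK\delta=\val(\pi)+1/k$.
\end{proof}

\subsection{Convincing the verifier without a witness}\label{sec:zk}

We return to a protocol $(P,V)$ for $L\in\NP$. Let $\tau_{x,w}$ be the transcript of
$P(x,w)$ with $V(x)$, and let $n=|x|$. The three errors are defined by the following
assumptions.

\medskip\noindent\textbf{(HC)} For all sufficiently long $x\in L$ and every witness $w$
for $x$, the verifier accepts $P(x,w)$ with probability at least $1-\varepsilon_c(n)$.

\medskip\noindent\textbf{(HS)} For every PPT prover $P^*$ and all sufficiently long
$x\notin L$, the verifier accepts $P^*(x)$ with probability at most $\varepsilon_s(n)$.
The number $\varepsilon_s(n)$ is rational and computable in time polynomial in $n$.

\medskip\noindent\textbf{(HZ)} There are a PPT simulator $\Sim$ and a polynomial
$\Gamma$ with positive integer values such that the following holds. For every
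polynomial $S$, all sufficiently long $x\in L$, every witness $w$ for $x$, and every
circuit $D$ with $|D|\le S(n)$,
\[
\P[D(\tau_{x,w})=1]\ \le\ \Gamma(n)\,\P[D(\Sim(x))=1]+\varepsilon_z(n).
\]

\begin{remark}\label{rem:HZ}
Honest-verifier computational zero knowledge with error $\varepsilon_z$ gives (HZ) with
$\Gamma=1$. The verifier's coins need not be simulated. Knowledge complexity
$\ell=O(\log n)$ in the fraction sense of \cite{GP} gives (HZ) with any polynomial
$\Gamma\ge2^\ell$. In that definition the simulation is good conditionally on an event
of probability at least $2^{-\ell}$, and such conditioning multiplies probabilities by
at most $2^\ell$.
\end{remark}

\begin{theorem}\label{th:zk}
Assume (HL), (HC) and (HZ). For every polynomial $k$ there is a PPT prover $P^*$, which
receives only $x$, such that for all sufficiently long $x\in L$,
\[
\P[V(x)\text{ accepts }P^*(x)]\ \ge\ 1-\varepsilon_c(n)-\varepsilon_z(n)-\frac1{k(n)} .
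\]
\end{theorem}

We need an elementary comparison of two processes.

\begin{lemma}\label{lem:couple}
Suppose that two processes generate $v,u_1,a_1,\dots,u_m,a_m$ in this order, with the
same conditional laws for $v$ and the $u_j$. Suppose that, given the past, $a_j=1$ with
probability $\alpha_j(z_j)$ in the first process and $\alpha'_j(z_j)$ in the second.
Then their laws are at distance at most
$\sum_j\E|\alpha_j(z_j)-\alpha'_j(z_j)|$, the expectation being taken in the first
process.
\end{lemma}
\begin{proof}
Run the processes together until they first differ, obtaining the two bits of round $j$
by comparing $\alpha_j$ and $\alpha'_j$ with a common uniform variable. The probability
that the first difference occurs in round $j$ is at most the $j$th term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zk}]
We may take $k$ integer-valued. Fix a long $x\in L$ and a witness $w$, and put
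$\kappa=5k(n)$ and $K=\kappa\Gamma(n)$. Let $C_{\rm sim}$ and $C_{\rm real}$ be
polynomial-size circuits that sample $\Sim(x)$ and $\tau_{x,w}$.

\medskip\noindent\emph{Step 1: the honest prover is close to a small circuit
strategy.} Let $\rho^*_j(z)$ be the conditional probability that $a_j=1$ given $z_j=z$
in the honest interaction. The pairs (prover coins, verifier coins) that produce a given
history form a product set. The two strings of coins are therefore independent given
$z_j$, and the conditional probability that $a_j=1$ given $(v,z_j)$ is
$\rho^*_j(z_j)$. Thus $(v,\tau_{x,w})$ has law $\P^{\rho^*}$.

By Lemma~\ref{lem:next}, some output $\rho$ of $\mathrm{Next}(C_{\rm real},1^\kappa)$ has
error at most $1/\kappa$. We fix this $\rho$. Its length is at most a polynomial $s(n)$
that does not depend on $x$ or $w$. By Lemma~\ref{lem:couple},
\begin{equation}\label{eq:rho}
\P^\rho\text{ and }\P^{\rho^*}\text{ are at distance at most }1/\kappa .
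\end{equation}

\medskip\noindent\emph{Step 2: the prover.} On input $x$, the prover $P^*$ computes
$\sigma=\mathrm{Next}(C_{\rm sim},1^{K})$. It runs the Backward algorithm on $V(x)$ and
$\sigma$ with parameters $(s(n),K,\kappa)$, and then plays the resulting $\pi$. It uses
neither $w$ nor $\rho$, and it runs in polynomial time on every input.

\medskip\noindent\emph{Step 3: the training strategy covers $\rho$.} Fix $\sigma$, and
let $B$ be the set of transcripts on which $\max_j\Lambda_j>K$.

Consider the process in which each $u_j$ is drawn from the simulator's conditional law
given the past (chosen arbitrarily where undefined), and each $a_j$ is drawn according
to $\sigma$. Since $\sum_a\sigma_j(a|z)\,\rho_j(a|z)/\sigma_j(a|z)=1$, the sequence
$(\Lambda_j)$ is a nonnegative martingale with mean $1$ in this process. By the maximal
inequality, $B$ has probability at most $1/K$. Lemma~\ref{lem:couple}, with $v$
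constant, gives
\[
\P[\Sim(x)\in B]\le\frac1K+e_{C_{\rm sim}}(\sigma).
\]
Membership in $B$ is decided by a circuit built from $\rho$, $\sigma$ and $K$, whose size
is at most a fixed polynomial in $n$. Hence (HZ) applies to it for each value of
$\sigma$. Averaging over $\sigma$ and using Lemma~\ref{lem:next}, we obtain
\[
\E_\sigma\,\P[\tau_{x,w}\in B]\le\Gamma(n)\,\frac2K+\varepsilon_z
=\varepsilon_z+\frac2\kappa .
\]
Together with (HC) and \eqref{eq:rho}, this yields
\begin{equation}\label{eq:cover}
\E_\sigma\,\val_K(\rho|\sigma)\ \ge\ 1-\varepsilon_c-\varepsilon_z-\frac3\kappa .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} By Theorem~\ref{th:search}, the mean of
$\val(\pi)$ given $\sigma$ is at least $\val_K(\rho|\sigma)-2/\kappa$. By
\eqref{eq:cover}, the verifier accepts $P^*$ with probability at least
$1-\varepsilon_c-\varepsilon_z-5/\kappa$, which is the stated bound.
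\end{proof}

\subsection{Consequences for hardness}

\begin{corollary}\label{cor:main}
Let $L$ have a protocol that satisfies (HC), (HS), (HZ) and \eqref{eq:nontrivial}. If
$L\notin\BPP$, then (HL) is false and $(\NP,U)\not\subseteq\Avg$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:avg}, it is enough to show that (HL) implies $L\in\BPP$. Take
the prover $P^*$ of Theorem~\ref{th:zk} with $k=2p$. On long inputs, it is accepted with
probability at least $\varepsilon_s+1/(2p)$ if $x\in L$, and at most $\varepsilon_s$ if
$x\notin L$. Simulate $O(p^2)$ independent interactions of $P^*$ with $V$, and accept
when the frequency of acceptance exceeds $\varepsilon_s+1/(4p)$. By Hoeffding's
inequality this decides $L$ with error at most $1/3$, apart from finitely many inputs
that can be tabulated.
\end{proof}

\begin{corollary}\label{cor:np}
Suppose that some $\NP$-complete language has a protocol that satisfies (HC), (HS), (HZ)
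and \eqref{eq:nontrivial}. Then the following are equivalent:
(a) $\NP\subseteq\BPP$; (b) $(\NP,U)\subseteq\Avg$; (c) (HL).
\end{corollary}
\begin{proof}
Clearly (a) implies (b). Proposition~\ref{prop:avg} shows that (b) implies (c), and
Corollary~\ref{cor:main} shows that (c) implies (a).
\end{proof}

For provers that send few bits, no simulator is needed.

\begin{corollary}\label{cor:laconic}
Let $L$ have a protocol of the form \eqref{eq:dyn}, in which the prover sends $m(n)$
bits. Assume (HC), that (HS) holds against all provers, and that
$\varepsilon_c+\varepsilon_s\le1-1/\mathrm{poly}(n)$. Under (HL), and in particular if
$(\NP,U)\subseteq\Avg$, the language $L$ is decidable in randomized time
$2^{O(m)}\mathrm{poly}(n)$.
\end{corollary}
\begin{proof}
Let $\rho$ be the honest prover with a witness and its best coins fixed. It is a circuit
strategy of polynomial length, with $\val(\rho)\ge1-\varepsilon_c$. For
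$\sigma\equiv1/2$ and $K=2^m$, we always have $G_m=1$. Apply Theorem~\ref{th:search},
and decide as in Corollary~\ref{cor:main}.
\end{proof}

\section{Conclusion}

A non-trivial zero-knowledge argument for a language outside $\BPP$ makes agnostic
learning hard and $\NP$ hard on average, whatever its number of rounds and whether or not
its coins are public. The error condition is the natural limit, since every language in
$\NP$ has protocols whose errors sum to $1$.

It remains open whether one-way functions, even with auxiliary input, follow in the same
generality. Proposition~\ref{prop:inv} and Lemma~\ref{lem:next} need only the absence of
auxiliary-input one-way functions. The full strength of (HL) is used in
Lemma~\ref{lem:fit} alone, where the size of the score must not depend on the cost of
producing the labels.

\appendix

\section{Proof of Proposition~\ref{prop:avg}}\label{app:avg}

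\emph{Step 1: a test for random labels.} Put $M=N^5$. Let $L'$ consist of the strings of
length $M(N+1)$, for some $N$, that encode pairs
$(r_i,b_i)_{i\le M}$ in $\bits^N\times\{-1,1\}$ such that
\[
\Big|\sum_{i=1}^Mc(r_i)b_i\Big|\ge\frac M{2N}\qquad\text{for some }c\in\Cc_N .
\]
This language is in $\NP$. For large $N$ we have $|\Cc_N|\le2^{N^2}$. By Hoeffding's
inequality, a uniform string lies in $L'$ with probability at most
$2^{N^2+1}e^{-N^3/8}=o(1)$. If a source has $|\cor(c)|\ge1/N$ for some $c\in\Cc_N$, the
same inequality shows that $M$ samples from it form a string of $L'$ with probability
$1-o(1)$.

Let $A$ be the average-case algorithm for $L'$ with $k=10$, and let $T$ output $1$ exactly
when $A$ outputs $0$. On a string outside $L'$ where $\bot$ has probability below $1/4$,
the test $T$ outputs $1$ with probability at least $1/2$. Hence $T$ outputs $1$ with
probability at least $9/20-o(1)$ on a uniform string. On samples from a source as above,
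this probability is at most $1/4+o(1)$.

\medskip\noindent\emph{Step 2: hybrid argument.} Let $p_j$ be the probability that $T$
outputs $1$ when the first $j$ pairs come from the source and the others are uniform. By
Step 1, $p_0-p_M\ge1/6$ for large $N$.

The learner picks $j$ uniformly in $\{1,\dots,M\}$. It fills the positions before $j$ with
samples, fills those after $j$ with uniform pairs, and fixes random coins for $T$. Let
$t(r,\beta)$ be the output of $T$ when $(r,\beta)$ is put in position $j$. The learner
returns a circuit for $h(r)=t(r,-1)-t(r,1)$. For $b=\pm1$,
\[
\tfrac12\,b\,h(r)=\tfrac12\big(t(r,1)+t(r,-1)\big)-t(r,b).
\]
Since $r$ is uniform, the mean of $\cor(h)$ given $j$ is $2(p_{j-1}-p_j)$. Its overall
mean is thus at least $1/(3M)$. As $\cor(h)\le1$, we get $\cor(h)\ge1/(6M)$ with
probability at least $1/(6M)$. This is (HL) with $q(N)=6N^5$. \qed

\section{Proof of Proposition~\ref{prop:inv}}\label{app:inv}

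Consider polynomial-time computable families $f(y,r)$, where the length of $r$ is a
polynomial in $|y|$. Such a family is an \emph{auxiliary-input one-way function} if, for
every PPT algorithm and every polynomial $p$, there are infinitely many $y$ for which the
algorithm, given $y$ and $f(y,r)$ with $r$ uniform, finds a preimage with probability less
than $1/p(|y|)$. We use two known results.
\begin{itemize}
\item[(A)] (\cite{HILL,GGM}; see \cite{ABX} for auxiliary inputs.) If auxiliary-input
one-way functions exist, then there is a polynomial-time computable family of functions
$\varphi_{y,\theta}:\bits^{|y|}\to\bits$, with keys $\theta$ of polynomial length, such
that the following holds. For every PPT oracle algorithm there are infinitely many $y$
for which the algorithm, given $y$, distinguishes $\varphi_{y,\theta}$ with a uniform key
from a uniformly random function with advantage less than $1/3$.
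\item[(B)] (\cite{IL}; see \cite{Ost,OW} for auxiliary inputs.) If auxiliary-input one-way
functions do not exist, then for every family $f$ and every polynomial $p$ there is a PPT
algorithm $A$ such that, for all sufficiently long $y$, the laws of $(r,f(y,r))$ and
$(A(y,f(y,r)),f(y,r))$ are at distance at most $1/p(|y|)$.
\end{itemize}

Assume (HL), and suppose that a family as in (A) exists. Let $n=|y|$, and let $N\ge n$ be a
polynomial in $n$ such that every $\varphi_{y,\theta}$ and its negation have circuits with
at most $N$ gates. Given an oracle $\varphi$, run Audit on the source $(r,b)$ with
$b=2\varphi(r_1,\dots,r_n)-1$, and accept if Audit returns a circuit.

If $\varphi=\varphi_{y,\theta}$, then $\varphi$ or $1-\varphi$ has correlation at least
$1/2$ in absolute value. By Lemma~\ref{lem:audit}, we accept with probability $1-o(1)$. If
$\varphi$ is uniformly random, the queried points are distinct except with probability
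$\mathrm{poly}(n)2^{-n}$. Up to this error the labels are independent uniform signs, for
which every $h$ has correlation zero. By Lemma~\ref{lem:audit}, we then accept with
probability $o(1)$. This contradicts (A), so auxiliary-input one-way functions do not
exist.

Now apply (B) with $p(n)=n$ to the family in which $y$ encodes $(C,1^k)$, the string $r$
has length $|y|$, and $f(y,r)$ is $C$ evaluated on the appropriate prefix of $r$. Pad $y$
so that it is sufficiently long, and let $\Inv$ return the corresponding prefix of the
output of $A$. \qed

\section{Proof of Lemma~\ref{lem:next}}\label{app:next}

Let $\beta$ be the largest power of two that is at most $1/(3mk)$. Let $C_j$ be the circuit
that outputs the prefix $z_j$ of the output of $C$. Given $z$, compute
$r'=\Inv(C_j,z,1^{1/\beta})$ and read the $j$th prover bit of $C(r')$. Let $\bar\alpha_j(z)$
be the probability that this bit is $1$. By Proposition~\ref{prop:inv},
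\[
\E_{\tau\sim C}|\bar\alpha_j(z_j)-\alpha^*_j(z_j)|\le\beta .
\]
The algorithm Next draws $\beta^{-2}$ independent strings of coins for this experiment. It
outputs a circuit that, on input $z$, runs the experiment with each of these strings,
averages the resulting bits, and clips the average to $[\beta,1-\beta]$. This defines a
dyadic number $\alpha_j(z)\in(0,1)$.

For each $z$, the average has mean $\bar\alpha_j(z)$ and standard deviation at most
$\beta/2$. Clipping moves it by at most $\beta$. Each round therefore contributes at most
$3\beta$ to the expectation of $e_C(\alpha)$, and $3m\beta\le1/k$. \qed

\section{Proof of Lemma~\ref{lem:fit}}\label{app:fit}

Fit makes at most $2(\eta^{-2}+1)$ calls of Audit. Each update stores one output of $W$,
whose size is bounded by the running time of $W$. This gives the bounds on running time.
By Lemma~\ref{lem:audit}, applied to each call given the previous ones, all calls satisfy
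its conclusion with probability at least $1-2(\eta^{-2}+1)2^{-N}\ge1-1/N$. We work on this
event.

When an update $(h,e)$ is made, we have $\E[h\chi_e(Y-F)]=2\,\E[h\,b_e]\ge\eta$. Hence
\[
\E\big[(Y-F-\eta h\chi_e)^2\big]\le\E\big[(Y-F)^2\big]-2\eta^2+\eta^2 .
\]
Clipping does not increase the square error, because $Y\in[-1,1]$. The mean square error
is at most $1$ initially and drops by at least $\eta^2$ at each update. So there are at
most $\eta^{-2}$ updates, and Fit stops after two calls that return ``none''. For the final
score, every $c\in\Cc_N$ and $e\in\bits$ then satisfy
\[
\big|\E[c\,\chi_e\,(Y-F)]\big|=2\,\big|\E[c\,b_e]\big|<\frac2N .
\]
Since $c\chi_0F\le0$ and $c\chi_1F\ge0$, both inequalities in \eqref{eq:fit} follow. \qed

\end{document}
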